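\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hyp}[2]{{}_2F_1\!\left[\genfrac..{0pt}{}{#1\;\;#1}{1};#2\right]}

\title{A convexity proof that $\Iso$ is bijective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The function $\Iso$ of Yu and Chen gives the isoperimetric ratios of the
M\"obius images of the Clifford torus. Starting from its geometric definition,
we show by hand that it is a constant multiple of $M_{3/2}/M_{1/2}^{3/2}$,
where $M_a$ is the mean value of $(1+t\cos\theta)^a$. It is then increasing
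because $s^{3/2}$ is convex and $s^{1/2}$ is concave. The hypergeometric
formula of Bostan and Yurkevich also follows, without computer algebra.
\end{abstract}

Thomas Yu and Jingmin Chen~\cite{YuCh} showed that a M\"obius image of the
Clifford torus is determined up to similarity by its isoperimetric ratio,
provided that a certain function $\Iso$ is increasing. Stephen Melczer and Marc
Mezzarobba~\cite{MeMe} proved this monotonicity by rigorous numerics applied to
a recurrence of order seven. A much shorter proof is due to Alin Bostan and
Sergey Yurkevich~\cite{BoYu}. They obtain differential equations for the area
and the volume by creative telescoping, check that hypergeometric expressions
solve them, and study these expressions with contiguous relations and Euler's
transformation. (They also record a Sturm--Liouville argument of Bruno Salvy
for the last step.) The extension to all tori of revolution by Bostan, Yu and
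Yurkevich~\cite{BoYuYu} relies on creative telescoping as well.

This note proves both the closed form and the bijectivity theorem
of~\cite{BoYu} by a direct calculation, which uses no recurrence, no
differential equation to be solved and no hypergeometric transformation. On the
three-sphere, Green's formula turns the volume into a derivative of the
integral that gives the area, and this integral is easy to evaluate along Hopf
circles. The answer involves only the means
\begin{equation}\label{def:M}
M_a(t)=\frac1{2\pi}\int_0^{2\pi}(1+t\cos\theta)^a\dd\theta
\qquad(0\le t<1,\ a\in\mathbb R),
\end{equation}
whose monotonicity can be read off from the integrand. Note that $M_1=1$, and
that replacing $\cos\theta$ by $\cos(\theta+\theta_0)$, in particular by
$-\cos\theta$, does not change~$M_a$.

\smallskip
Let us recall the definition of $\Iso$. Consider the solid torus
\[
\Omega=\Bigl\{x\in\mathbb R^3:
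\bigl(\sqrt{x_1^2+x_2^2}-\sqrt2\bigr)^2+x_3^2\le1\Bigr\}
\]
and the point $p=(z,0,0)$, which lies outside $\Omega$ for $0\le z<\sqrt2-1$.
Inversion in the unit sphere centred at $p$ multiplies lengths at $x$ by
$|x-p|^{-2}$. The image of $\Omega$ therefore has surface area and volume
\[
A(z)=\int_{\partial\Omega}\frac{\mathrm dS}{|x-p|^4},\qquad
V(z)=\int_{\Omega}\frac{\mathrm dx}{|x-p|^6},
\]
and its isoperimetric ratio is
\begin{equation}\label{def:iso}
\Iso(z)=6\sqrt\pi\cdot\frac{V(z)}{A(z)^{3/2}}.
\end{equation}
Throughout, we write
\[
\alpha=2\arctan z,\qquad t=\sin2\alpha .
\]
Since $\tan(\pi/8)=\sqrt2-1$, as $z$ runs through $[0,\sqrt2-1)$ the angle
$\alpha$ increases through $[0,\pi/4)$ and $t$ increases through $[0,1)$.

\begin{thm}\label{thm:AV}
For $0\le z<\sqrt2-1$, and with $\delta=(1+z^2)\cos2\alpha$, we have
\[
A(z)=\frac{4\sqrt2\,\pi^2}{\delta^2}\,M_{1/2}(t)
\qquad\text{and}\qquad
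V(z)=\frac{2\sqrt2\,\pi^2}{\delta^3}\,M_{3/2}(t).
\]
\end{thm}

\begin{proof}
We first move to the unit sphere $\mathbb S^3\subset\mathbb R^4$ by the inverse
stereographic projection $x\mapsto X=(2x,\,1-|x|^2)/(1+|x|^2)$, which
multiplies lengths by $2/(1+|x|^2)$. It sends $p$ to
$P=(\sin\alpha,0,0,\cos\alpha)$. As $\Omega$ is defined by
$1+|x|^2\le2\sqrt{2(x_1^2+x_2^2)}$, its image is
$\Omega'=\{X_1^2+X_2^2\ge\frac12\}$. The function $h=X\cdot P$ satisfies
\[
1-h=\frac{2\,|x-p|^2}{(1+|x|^2)(1+z^2)},
\qquad\text{so that}\qquad
\frac{|\mathrm dx|}{|x-p|^2}=\frac{|\mathrm dX|}{(1+z^2)(1-h)} .
\]
Hence, with respect to the area and volume elements of the round metric,
\begin{equation}\label{eq:sphere}
(1+z^2)^2A=\int_{\partial\Omega'}(1-h)^{-2},\qquad
(1+z^2)^3V=\int_{\Omega'}(1-h)^{-3}.
\end{equation}

Next we reduce both integrals to a single one. Being the restriction to
$\mathbb S^3$ of a linear form of norm one, $h$ satisfies $\Delta h=-3h$ and
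$|\nabla h|^2=1-h^2$. Thus
\begin{equation}\label{eq:laplace}
\Delta\bigl((1-h)^{-2}\bigr)
=\frac{6(1-h^2)}{(1-h)^4}-\frac{6h}{(1-h)^3}=6\,(1-h)^{-3}.
\end{equation}
Use the coordinates
$X=(\sin\eta\cos u,\ \sin\eta\sin u,\ \cos\eta\sin v,\ \cos\eta\cos v)$, with
$0\le\eta\le\pi/2$. The metric is
$\mathrm d\eta^2+\sin^2\!\eta\dd u^2+\cos^2\!\eta\dd v^2$ and
$\Omega'=\{\eta\ge\pi/4\}$, so $\partial\Omega'$ has area element
$\frac12\dd u\dd v$ and outer unit normal $-\partial_\eta$. Moreover,
\[
h=\sin\alpha\sin\eta\cos u+\cos\alpha\cos\eta\cos v .
\]
For $\eta>\alpha$, and in particular on $\Omega'$, we have
$|h|\le\cos(\eta-\alpha)<1$. For such $\eta$, put
\[
J(\eta)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}(1-h)^{-2}\dd u\dd v .
\]
By \eqref{eq:sphere}, \eqref{eq:laplace} and Green's formula,
\begin{equation}\label{eq:AVJ}
(1+z^2)^2A=2\pi^2J(\pi/4),\qquad
(1+z^2)^3V=-\frac{\pi^2}{3}\,J'(\pi/4).
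\end{equation}

To compute $J$, set $u=v+\theta$ and integrate first over $v$, that is, along a
Hopf circle. We have $h=\operatorname{Re}(we^{iv})$ with
$w=\cos\alpha\cos\eta+e^{i\theta}\sin\alpha\sin\eta$, and
\[
1-|w|^2=\frac q2,\qquad\text{where}\quad
q=1-\cos2\alpha\cos2\eta-\sin2\alpha\sin2\eta\cos\theta>0 .
\]
We now need the classical identity
\begin{equation}\label{eq:refl}
M_{-a-1}(r)=(1-r^2)^{-a-1/2}\,M_a(r)\qquad(0\le r<1),
\end{equation}
proved by one substitution in Lemma~\ref{lem:refl} below. Its case $a=1$ shows
that the mean of $(1-h)^{-2}$ over $v$ is $M_{-2}(|w|)=(q/2)^{-3/2}$, whence
\[
J(\eta)=\frac{2\sqrt2}{2\pi}\int_0^{2\pi}q^{-3/2}\dd\theta .
\]
At $\eta=\pi/4$ we have $q=1-t\cos\theta$ and $\partial_\eta q=2\cos2\alpha$.
Using \eqref{eq:refl} for $a=\frac12$ and $a=\frac32$, with
$1-t^2=\cos^22\alpha$, we obtain
\begin{align*}
J(\pi/4)&=2\sqrt2\,M_{-3/2}(t)=\frac{2\sqrt2\,M_{1/2}(t)}{\cos^22\alpha},\\
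J'(\pi/4)&=-6\sqrt2\,\cos2\alpha\cdot M_{-5/2}(t)
=-\frac{6\sqrt2\,M_{3/2}(t)}{\cos^32\alpha}.
\end{align*}
Substituting in \eqref{eq:AVJ} gives the theorem.
\end{proof}

The factor $\delta$ cancels in the isoperimetric ratio. This gives the first
formula below, which is all we need for bijectivity. The second is Theorem~2
of~\cite{BoYu}. As usual,
$\hyp{b}{y}=\sum_{n\ge0}(b)_n^2\,y^n/n!^2$ with $(b)_n=b(b+1)\cdots(b+n-1)$.

\begin{thm}\label{thm:closed}
For $0\le z<\sqrt2-1$,
\begin{equation}\label{eq:iso}
\Iso(z)=\frac32\,(2\pi^2)^{-1/4}\cdot\frac{M_{3/2}(t)}{M_{1/2}(t)^{3/2}} .
\end{equation}
Equivalently, with $k=\tan\alpha=2z/(1-z^2)$,
\[
\Iso(z)^2=\frac{9\sqrt2}{8\pi}\cdot
\frac{\hyp{-\frac32}{k^2}^2}{\hyp{-\frac12}{k^2}^3}
\cdot\left(\frac{1-z^2}{1+z^2}\right)^3 .
\]
\end{thm}

\begin{proof}
Insert Theorem~\ref{thm:AV} into \eqref{def:iso} to get \eqref{eq:iso}. Since
$1+t\cos\theta=\cos^2\!\alpha\,|1+ke^{i\theta}|^2$ and $0\le k<1$, Parseval's
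identity for the binomial series of $(1+ke^{i\theta})^a$ gives
\begin{equation}\label{eq:parseval}
M_a(t)=(\cos\alpha)^{2a}\sum_{n\ge0}\binom an^2k^{2n}
=(\cos\alpha)^{2a}\cdot\hyp{-a}{k^2}.
\end{equation}
Now square \eqref{eq:iso} and use $\cos\alpha=(1-z^2)/(1+z^2)$.
\end{proof}

\begin{thm}\label{thm:bij}
The function $\Iso$ is strictly increasing and tends to $1$ as
$z\to\sqrt2-1$. It is a bijection from $[0,\sqrt2-1)$ onto
$[\frac32(2\pi^2)^{-1/4},1)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:convex} below, the numerator in \eqref{eq:iso}
increases strictly with $t$ and the denominator decreases. Both are positive
and continuous, so $\Iso$ is continuous and strictly increasing. Its value at
$0$ is $\frac32(2\pi^2)^{-1/4}$, because $M_a(0)=1$. For $a>0$ the integral
\eqref{def:M} is continuous up to $t=1$, and $1+\cos\theta=2\cos^2(\theta/2)$
gives
\[
M_{1/2}(1)=\frac{\sqrt2}{\pi}\int_0^\pi\cos\frac\theta2\dd\theta
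=\frac{2\sqrt2}{\pi},\qquad
M_{3/2}(1)=\frac{2\sqrt2}{\pi}\int_0^\pi\cos^3\frac\theta2\dd\theta
=\frac43\cdot\frac{2\sqrt2}{\pi}.
\]
The limit of $\Iso$ is therefore
$\frac32(2\pi^2)^{-1/4}\cdot\frac43\,(2\sqrt2/\pi)^{-1/2}=1$.
\end{proof}

\begin{prop}\label{prop:convex}
On $[0,1)$, the mean $M_a$ is strictly increasing if $a>1$ and strictly
decreasing if $0<a<1$.
\end{prop}

\begin{proof}
Pairing $\theta$ with $\pi-\theta$, we have
\[
M_a(t)=\frac1\pi\int_0^{\pi/2}
\bigl((1+t\cos\theta)^a+(1-t\cos\theta)^a\bigr)\dd\theta .
\]
For $0<s<1$, the derivative of $(1+s)^a+(1-s)^a$ is
$a\bigl((1+s)^{a-1}-(1-s)^{a-1}\bigr)$, which has the sign of $a-1$.
\end{proof}

\begin{lem}\label{lem:refl}
Identity \eqref{eq:refl} holds for every real $a$.
\end{lem}

\begin{proof}
The substitution $\cos\theta=(\cos\varphi-r)/(1-r\cos\varphi)$ maps $[0,\pi]$
increasingly onto itself, with
$\sin\theta=\sqrt{1-r^2}\,\sin\varphi/(1-r\cos\varphi)$ and
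\[
1+r\cos\theta=\frac{1-r^2}{1-r\cos\varphi},\qquad
\mathrm d\theta=\frac{\sqrt{1-r^2}}{1-r\cos\varphi}\dd\varphi .
\]
So $(1+r\cos\theta)^{-a-1}\dd\theta
=(1-r^2)^{-a-1/2}(1-r\cos\varphi)^a\dd\varphi$, and we integrate over $[0,\pi]$.
\end{proof}

\begin{rem}
By \eqref{eq:parseval}, $M_a(t)$ equals $w_a(k^2)$, where
$w_a(y)=(1+y)^{-a}\,\hyp{-a}{y}$ is the function studied in~\cite{BoYu}. Thus
Proposition~\ref{prop:convex} is Proposition~1 of that paper with a shorter
proof, and the idea of treating the exponents $\frac12$ and $\frac32$
separately is due to Bostan and Yurkevich. Likewise, Theorem~\ref{thm:AV} and
\eqref{eq:parseval} give back their formulas for $A$ and $V$. Viewing the
inverted tori as stereographic images of a torus in $\mathbb S^3$ is standard,
see~\cite{YuCh,BoYuYu}. Lemma~\ref{lem:refl} is the symmetry $P_{-a-1}=P_a$ of
Legendre functions, written with Laplace's integral~\cite[Ch.~XV]{WhWa}, and
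its proof is Kepler's passage from the true to the eccentric anomaly. What we
add is the direct evaluation of $A$ and $V$, and the observation that
monotonicity is immediate in the form \eqref{eq:iso}.
\end{rem}

\begin{rem}
Two stronger statements in the literature are not needed for
Theorem~\ref{thm:bij} and are not reproved here: the positivity of the Taylor
coefficients $d_n$ of Yu and Chen~\cite{MeMe}, and the monotonicity for tori of
revolution with other ratios of radii~\cite{BoYuYu}. The ratio $\sqrt2$
corresponds to $\eta=\pi/4$, and the formula for $V$ is so simple in this case
because $\partial_\eta q$ does not depend on $\theta$ there.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BoYuYu}
A.~Bostan, T.~Yu and S.~Yurkevich,
\emph{Isoperimetric ratios of toroidal Dupin cyclides},
arXiv:2411.05643 (2024).

\bibitem{BoYu}
A.~Bostan and S.~Yurkevich,
\emph{A hypergeometric proof that $\Iso$ is bijective},
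Proc. Amer. Math. Soc. \textbf{150} (2022), 2131--2136; arXiv:2108.06825.

\bibitem{MeMe}
S.~Melczer and M.~Mezzarobba,
\emph{Sequence positivity through numeric analytic continuation: uniqueness of
the Canham model for biomembranes},
arXiv:2011.08155 (2020).

\bibitem{WhWa}
E.~T. Whittaker and G.~N. Watson,
\emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, 1927.

\bibitem{YuCh}
T.~Yu and J.~Chen,
\emph{On the uniqueness of Clifford torus with prescribed isoperimetric ratio},
Proc. Amer. Math. Soc. \textbf{150} (2022), 1749--1765; arXiv:2003.13116.

\end{thebibliography}

\end{document}
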